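\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Path-Independent Choice over Quantities]{Rationalizing Path-Independent Choice over Quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yokote, Hafalir, Kojima, and Yenmez identified the path-independent choice rules on a finite set of contracts with the maximizers of ordinally concave functions. We extend their theorem to continuous rules over countably many goods, each available in integer or real quantities, and we strengthen its conclusion. In particular, every continuous path-independent rule on a compact box in $\R^n_+$ maximizes a function that is at once ordinally concave, strictly concave, submodular, and infinitely differentiable. For finitely many goods in unbounded quantities, we determine exactly when a concave rationalization exists. Without continuity, the characterization holds for preference relations and fails for utility functions.
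\end{abstract}

\maketitle

\section{Introduction}

A choice rule is \emph{path independent} if screening some of the options in advance never changes the final choice \citep{Plott}. Think of a firm whose workers each state how many hours they can supply. The firm may review the offers in batches, carrying forward only the hours that it accepts. Under path independence it ends up with the schedule it would have chosen from all the offers together. Rules of this kind are the primitives of the schedule matching model of \citet{AG}, where a contract can be signed in any quantity up to the amount offered.

Which objectives lead to such behavior? When there are finitely many contracts and each is either signed or not, \citet{YHKY} give the answer: the path-independent rules are those that maximize an \emph{ordinally concave} utility function. Their constructions rank finitely many criteria lexicographically by giving them rapidly decreasing weights. With divisible goods this device is unavailable, since lexicographic orders on a continuum generally have no utility representation. Divisibility also raises a question that has no content for sets of contracts, namely whether the utility can be concave in the usual sense.

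Our first result is the characterization for countably many goods, each of which may be divisible or indivisible, bounded or unbounded (Theorem~\ref{t:main}). A rule maximizes a continuous ordinally concave function if and only if it is continuous, path independent, and \emph{gapless}. The last condition excludes minimum lot sizes, and for continuous rules it matters only for indivisible goods with several units. For finitely many binary contracts, continuity and gaplessness are both automatic, and the statement becomes Theorem 1 of \citet{YHKY}.

Our second result strengthens the conclusion (Theorem~\ref{t:concave}). When quantities are bounded, one utility function can be made smooth, concave, submodular, and ordinally concave. It is strictly concave if all goods are divisible. The rule need not be differentiable or Lipschitz, and the set of bundles that it ever chooses need not be convex. Thus the axioms of \citet{AG} are equivalent to the maximization of a smooth, strictly concave, ordinally concave objective. For finitely many unbounded goods, a concave rationalization exists precisely when each good either has bounded demand or is never rejected.

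Continuity of the rule can be dropped if utility functions are replaced by preference relations (Theorem~\ref{t:order}). This version covers any set of binary contracts, of any cardinality. The replacement is needed: there are path-independent gapless rules with no ordinally concave utility, both on countably many binary contracts and on three divisible goods (Claims~\ref{c:countable} and~\ref{c:three}). Finally, the law of aggregate demand corresponds to size-restricted concavity for all the quantity sets that we allow (Theorem~\ref{t:lad}).

Earlier work on quantities goes mainly from utility to choice. Ordinal concavity originates with \citet{MS03}, and its consequences for substitutability are derived by \citet{FS}, \citet{CL21}, and \citet{HKYY}; see also \citet{CL24} and \citet{FKY}. \citet{MY} and \citet{IK} obtain rules satisfying the Alkan--Gale axioms from M$^\natural$-concave valuations, for integer and fractional quantities respectively. The easy halves of our theorems use the standard argument of this literature. In the direction from choice to utility, \citet{Yang}, \citet{YHKY}, and, for correspondences, \citet{BIK} all treat finite sets of contracts.

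Two ideas in our proofs come from elsewhere. The \emph{ladders} below are finite versions of the compatible sequences with which \citet{Danilov} extends the decomposition of \citet{AM} to posets. The preference in Theorem~\ref{t:order} adapts the top-down elimination procedure in the Online Appendix of \citet{YHKY}, run transfinitely as in Danilov's paper. The main new step turns ladders into smooth convex functions that can be added without destroying ordinal concavity.

Section~\ref{s:prelim} sets up the model, Section~\ref{s:results} states the theorems, Section~\ref{s:limits} shows that several natural strengthenings are false, and Section~\ref{s:conclusion} concludes. Proofs are in the appendices.

\section{Preliminaries}\label{s:prelim}

Let $E$ be a nonempty set of goods. Good $i$ has a quantity set $Q_i$. It is \textbf{indivisible} if $Q_i$ is $\{0,1,\dots,b_i\}$ or $\Z_+$, and \textbf{divisible} if $Q_i$ is $[0,b_i]$ or $\R_+$, where $0<b_i<\infty$. Every good is of one of these two kinds. Put
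\[
Q=\prod_{i\in E}Q_i,\qquad K=\prod_{i\in E}\operatorname{conv}Q_i,
\]
with the product topology and the coordinatewise order. Elements of $Q$ are \textbf{bundles}. We write $x\vee y$ and $x\wedge y$ for the coordinatewise maximum and minimum, $e_i$ for a unit vector, and $(t,x_{-i})$ for $x$ with coordinate $i$ replaced by $t$. ``Countable'' includes finite.

A \textbf{choice rule} is a map $C:Q\to Q$ with $C(x)\le x$. Here $x$ lists the available quantities. Choice from sets of contracts is the case $Q=\{0,1\}^E$.

\begin{definition}
A choice rule $C$ is \textbf{path independent} if
\[
C(x\vee y)=C(C(x)\vee y)\quad\text{for all }x,y\in Q.
\]
It is \textbf{gapless} if, for all $x$ and $i$, the set $\{C_i(t,x_{-i}):t\in Q_i\}$ contains, along with any of its elements, all smaller elements of $Q_i$.
\end{definition}

The set in this definition contains $0$. So the requirement holds for good $i$ whenever $Q_i=\{0,1\}$, and whenever $i$ is divisible and $C$ is continuous. It fails for the path-independent rule on $\{0,1,2\}$ with $C(1)=0$ and $C(2)=2$.

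Following \citet{AG}, call $C$ \textbf{consistent} if $C(x)\le y\le x$ implies $C(y)=C(x)$, and \textbf{persistent} if $y\le x$ implies $C(y)\ge C(x)\wedge y$. The next statement is due to \citet{AM} in the case of sets, and its if direction is well known for quantities.

\begin{proposition}\label{p:basic}
A choice rule is path independent and gapless if and only if it is consistent and persistent.
\end{proposition}
\begin{proof}
See Section~\ref{a:basic}.
\end{proof}

A \textbf{preference} is a complete and transitive relation on $Q$, with strict part $\succ$ and indifference $\sim$. It \textbf{rationalizes} $C$ if $C(x)\succ y$ whenever $x,y\in Q$, $y\le x$, and $y\ne C(x)$. A \textbf{utility function} is a real function on $Q$ or on $K$. We attribute to it the properties of the preference that it induces on $Q$. A function $u$ on $K$ is \textbf{smooth} if it is continuous and has continuous partial derivatives of all orders. It is \textbf{submodular} if $u(x\vee y)+u(x\wedge y)\le u(x)+u(y)$ for all $x,y\in K$.

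\section{Results}\label{s:results}

Ordinal concavity compares two bundles with the bundles obtained by moving each one step toward the other. For $\alpha>0$, let $d_i(\alpha)=e_i$ if $i$ is indivisible and $d_i(\alpha)=\alpha e_i$ if $i$ is divisible. Let $d_\emptyset(\alpha)=0$.

\begin{definition}\label{d:oc}
A preference is \textbf{ordinally concave} if, for all $x,y\in Q$ and all $i$ with $x_i>y_i$, there is $j\in\{k:x_k<y_k\}\cup\{\emptyset\}$ such that, for every sufficiently small $\alpha>0$, the vector $d=d_i(\alpha)-d_j(\alpha)$ satisfies at least one of the following:
\begin{enumerate}
\item[(i)] $x-d\succ x$;
\item[(ii)] $y+d\succ y$;
\item[(iii)] $x-d\sim x$ and $y+d\sim y$.
\end{enumerate}
\end{definition}

For indivisible goods this is the usual definition. For divisible goods it uses small steps, as in the continuous form of the exchange axiom \citep{MS04,CL21}.

\begin{theorem}\label{t:main}
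Let $E$ be countable. A choice rule is continuous, path independent, and gapless if and only if it is rationalizable by a continuous ordinally concave utility function. The function can be taken to be smooth on $K$.
\end{theorem}
\begin{proof}
See Section~\ref{a:main}.
\end{proof}

Say that good $i$ has \textbf{bounded demand} if $\sup_x C_i(x)<\infty$, and that it is \textbf{never rejected} if $C_i(x)=x_i$ for all $x$.

\begin{theorem}\label{t:concave}
Suppose that $E$ is finite, or that $E$ is countable and every $Q_i$ is bounded. Let $C$ be continuous, path independent, and gapless.
\begin{enumerate}
\item[(I)] If every good has bounded demand, then $C$ is rationalizable by a smooth function on $K$ that is concave, submodular, and ordinally concave.
\item[(II)] In general, $C$ is rationalizable by a continuous concave function on $K$ if and only if each good has bounded demand or is never rejected. The function can then be taken to be smooth and ordinally concave.
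\end{enumerate}
If all goods are divisible, the functions in \textup{(I)} and \textup{(II)} can also be taken to be strictly concave.
\end{theorem}
\begin{proof}
See Section~\ref{a:concave}.
\end{proof}

The condition in (II) can fail. An example is the rule on $\{0,1\}\times\Z_+$ with $C(0,t)=(0,t)$ and $C(1,t)=(1,0)$. On a compact box, the two theorems give the following.

\begin{corollary}
For a choice rule $C$ on $[0,b_1]\times\dots\times[0,b_n]$, these statements are equivalent:
\begin{enumerate}
\item[(a)] $C$ is continuous and path independent;
\item[(b)] $C$ is rationalizable by a continuous ordinally concave function;
\item[(c)] $C$ is rationalizable by a $C^\infty$ function that is strictly concave, submodular, and ordinally concave.
\end{enumerate}
\end{corollary}

The construction is as follows. A ladder is a list of statements of this form: the agent accepts $a_1$ units of good $j_1$ whatever else is offered; if fewer than $a_1$ are offered, she accepts $a_2$ units of good $j_2$; and so on. Whenever the agent would take more of some good, continuity lets us explain this by a finite ladder. To each ladder we attach the loss
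\[
\eps f_1+\eps^2f_1f_2+\dots+\eps^kf_1\cdots f_k,
\]
where $f_l$ is a smooth measure of the shortfall of good $j_l$ from $a_l$. The products are not convex, but their weighted sum is convex for small $\eps$. The utility is minus a weighted sum of these losses and of penalties for holding too much of a good. Ordinal concavity itself is not preserved by addition. We therefore derive it from a linear inequality between marginal losses, \eqref{e:linear} below, which every ladder satisfies.

For preferences, continuity is not needed.

\begin{theorem}\label{t:order}
Let $E$ be any set, and suppose that at most countably many of the sets $Q_i$ are unbounded. A choice rule is path independent and gapless if and only if it is rationalizable by an ordinally concave preference. The preference can be taken to be a linear order.
\end{theorem}
\begin{proof}
See Section~\ref{a:order}.
\end{proof}

Now let $E$ be finite and write $|x|=\sum_ix_i$. The \textbf{law of aggregate demand} \citep{AG,HM} requires $|C(y)|\le|C(x)|$ whenever $y\le x$.

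\begin{definition}
A preference is \textbf{size-restricted concave} if, for all $x,y\in Q$ with $|x|>|y|$, there is $i$ with $x_i>y_i$ such that, for every sufficiently small $\alpha>0$, the vector $d=d_i(\alpha)$ satisfies one of \textup{(i)--(iii)} in Definition~\ref{d:oc}.
\end{definition}

The last theorem extends Theorem 2 of \citet{YHKY}.

\begin{theorem}\label{t:lad}
Let $E$ be finite. A rule that is rationalizable by a size-restricted concave preference satisfies the law of aggregate demand. Conversely, if the rule satisfies the law of aggregate demand, then the rationalizations in Theorems~\ref{t:main}--\ref{t:order} can be taken to be size-restricted concave as well.
\end{theorem}
\begin{proof}
See Section~\ref{a:lad}.
\end{proof}

\section{Limits of rationalizability}\label{s:limits}

\subsection{Countability and continuity}
Theorem~\ref{t:main} fails for uncountable $E$. The rule $C(x)=x$ on $\{0,1\}^E$ is continuous and path independent, but a utility function for it would give a strictly increasing sequence of reals of length $\omega_1$.

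The theorem also fails if continuity is deleted from both sides of the equivalence. In particular, the theorem of \citet{YHKY} does not hold verbatim for countably many contracts.

\begin{claim}\label{c:countable}
There is a path-independent rule on the subsets of a countable set that is rationalizable by a utility function, but not by an ordinally concave one.
\end{claim}
\begin{proof}
See Section~\ref{b:countable}.
\end{proof}

\begin{claim}\label{c:three}
There is a path-independent gapless rule on $[0,1]^3$ that is not rationalizable by any ordinally concave utility function.
\end{claim}
\begin{proof}
See Section~\ref{b:three}.
\end{proof}

Neither claim places any regularity or measurability condition on the utility function.

\subsection{Gross substitutes}
For divisible goods, the usual dual form of the gross substitutes condition is submodularity of the indirect utility
\[
\Pi(p)=\max_{x\in Q}\{u(x)-p\cdot x\};
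\]
see \citet{MSt}. Continuous M$^\natural$-concave functions have this property \citep{MS04}. It cannot be added to the conclusions of Theorem~\ref{t:concave}, even under the law of aggregate demand. \citet[Claim 3]{YHKY} prove a corresponding statement with six binary contracts.

\begin{claim}\label{c:gs}
The rule on $[0,1]^3$ given by
\[
C(x)=\bigl(x_1,\ \min\{x_2,\tfrac{1-x_1}{2}\},\ \min\{x_3,\tfrac{1-x_1}{2}\}\bigr)
\]
is continuous and path independent and satisfies the law of aggregate demand. No continuous utility function that rationalizes it has an indirect utility that is submodular on $\R^3_+$.
\end{claim}
\begin{proof}
See Section~\ref{b:gs}.
\end{proof}

\section{Concluding remarks}\label{s:conclusion}

The equivalence between path independence and ordinal concavity extends from sets to quantities. On a compact box it comes with ordinary concavity, so the choices of any agent in the Alkan--Gale model are the solutions of a smooth concave program.

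We leave two questions open. We do not know whether ordinal concavity and submodularity can always be obtained together when some demand is unbounded. Nor do we know whether Theorem~\ref{t:order} holds with uncountably many unbounded goods.

\appendix

\section{Proofs of the theorems}

\subsection{Demand limits and the proof of Proposition~\ref{p:basic}}\label{a:basic}

For a choice rule $C$, define
\[
r_i(x)=\sup_{t\in Q_i}C_i(t,x_{-i})\in Q_i\cup\{\infty\},\qquad W(x)=\{i:x_i<r_i(x)\}.
\]
Thus $W(x)$ is the set of goods of which the agent wants more than $x$ offers.

\begin{lemma}\label{l:r}
A path-independent gapless rule is consistent and has the following properties.
\begin{enumerate}
\item[(a)] The function $r_i$ is nonincreasing and independent of $x_i$, and $C_i(x)=\min\{x_i,r_i(x)\}$. In particular, $x\le y$ implies $W(y)\subseteq W(x)$.
\item[(b)] If $x\le y$ and $y=x$ on $W(x)$, then $C(y)=C(x)$ and $r(y)=r(x)$.
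\item[(c)] We have $x=C(x)$ on $W(C(x))$, and $r(C(x))=r(x)$.
\item[(d)] If $r_i(y)<r_i(x)$, then $y_j>x_j$ for some $j\in W(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C(x)\le y\le x$, then $C(x)=C(x\vee y)=C(C(x)\vee y)=C(y)$. So $C$ is consistent.

(a) Let $y\le x$ with $y_i=x_i$. Then $x=y\vee(0,x_{-i})$, so $C(x)\le C(y)\vee(0,x_{-i})$ and $C_i(x)\le C_i(y)$. Hence $r_i$ is nonincreasing. Now fix $x_{-i}$, put $c(t)=C_i(t,x_{-i})$, and let $R$ be the range of $c$. By consistency, $c(t)\le s\le t$ implies $c(s)=c(t)$. Thus $c$ fixes every point of $R$. If $t\notin R$, then $c(t)<t$ and $R$ misses $(c(t),t]$, so gaplessness gives $c(t)=\max R$. In both cases $c(t)=\min\{t,\sup R\}$.

(b) For $j\notin W(x)$ we have $C_j(y)\le r_j(y)\le r_j(x)\le x_j$. Hence $C(y)\le x\le y$, and $C(y)=C(x)$. For every $t\ge y_i$ in $Q_i$, the pair $(t,x_{-i})\le(t,y_{-i})$ satisfies the same hypothesis. So $C_i(t,x_{-i})=C_i(t,y_{-i})$ for these $t$, which gives $r_i(x)=r_i(y)$.

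(c) Put $z=C(x)$. If $z_j<x_j$, consistency gives $\min\{x_j,r_j(z)\}=C_j(x_j,z_{-j})=z_j$, so $j\notin W(z)$. Now apply (b).

(d) Otherwise (b) gives $r_i(x)=r_i(x\vee y)\le r_i(y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:basic}]
The only-if direction follows from Lemma~\ref{l:r}, since (a) implies persistence. Conversely, persistence gives $C(x\vee y)\wedge x\le C(x)$. Hence $C(x\vee y)\le C(x)\vee y\le x\vee y$, and consistency yields path independence. If $s\in Q_i$ and $s\le C_i(t,x_{-i})$, persistence gives $C_i(s,x_{-i})=s$. So $C$ is gapless.
\end{proof}

\begin{lemma}\label{l:easy}
A rule that is rationalizable by an ordinally concave preference is path independent and gapless. If $E$ is countable, a rule that is rationalizable by a continuous utility function is continuous.
\end{lemma}

\begin{proof}
Every rationalizable rule is consistent. Suppose that $y\le x$ and $C_i(y)<\min\{C_i(x),y_i\}$. Apply Definition~\ref{d:oc} to $C(x)$, $C(y)$, and $i$. For small $\alpha$, the resulting $d\neq0$ satisfies $C(x)-d\le x$ and $C(y)+d\le y$. Both moves therefore lead to strictly worse bundles, which contradicts each of (i)--(iii). So $C$ is persistent, and Proposition~\ref{p:basic} applies.

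For the second statement, let $x^n\to x$. The bundles $C(x^n)$ lie in a compact metrizable subset of $Q$, and each of their limit points $z$ satisfies $z\le x$. Since $u(C(x^n))\ge u(C(x)\wedge x^n)\to u(C(x))$, we get $z=C(x)$.
\end{proof}

Lemma~\ref{l:easy} proves the if directions of Theorems~\ref{t:main} and~\ref{t:order}. Through Section~\ref{a:order}, let $C$ be path independent and gapless. Call a preference \textbf{adapted} to $C$ if it has the following properties, where in the first two the bundles $x$ and $x'$ differ only in coordinate $i$.
\begin{enumerate}
\item[(A1)] If $x_i<x'_i\le r_i(x)$, then $x'\succ x$.
\item[(A2)] If $r_i(x)\le x_i<x'_i$, then $x\succ x'$.
\item[(A3)] If $r_i(y)\le y_i<x_i\le r_i(x)$, then there is $j$ with $y_j>x_j$ such that $x-d_i(\alpha)+d_j(\alpha)\succ x$ for all small $\alpha>0$.
\end{enumerate}

\begin{lemma}\label{l:adapted}
An adapted preference is ordinally concave. A continuous adapted utility function rationalizes $C$.
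\end{lemma}

\begin{proof}
Let $x_i>y_i$. If $y_i<r_i(y)$, then (A1) gives (ii) with $j=\emptyset$. If $x_i>r_i(x)$, then (A2) gives (i) with $j=\emptyset$. Otherwise (A3) gives (i).

A continuous utility function has a maximizer $z$ on the compact set $\{z\in Q:z\le x\}$. By (A1) and (A2), any such $z$ satisfies $z_i=\min\{x_i,r_i(z)\}$ for all $i$. Thus $C(z)=z$, and $x=z$ on $W(z)$. Lemma~\ref{l:r}(b) gives $C(x)=z$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{a:main}

Let $C$ be continuous, and assume that $E\subseteq\{1,2,\dots\}$. We construct a smooth adapted utility function in five steps. By Lemma~\ref{l:adapted}, this proves the theorem.

\medskip\noindent\textbf{Step 1: Ladders.}
Consider a finite sequence $w=((j_1,a_1),\dots,(j_k,a_k))$ of distinct goods $j_l$ with positive rational \emph{thresholds} $a_l\in Q_{j_l}$. Write $w|m$ for its first $m$ entries. A point $x\in K$ is \textbf{below} $w$ if $x_{j_l}<a_l$ for all $l$. We call $w$ a \textbf{ladder} if, for each $m=1,\dots,k$,
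\begin{equation}\label{e:ladder}
r_{j_m}(x)\ge a_m\quad\text{for every $x\in Q$ below $w|(m-1)$.}
\end{equation}
The empty sequence is a ladder, and there are countably many ladders. By \eqref{e:ladder},
\begin{equation}\label{e:below}
\text{if $x\in Q$ is below a ladder $w$, then all goods of $w$ belong to $W(x)$.}
\end{equation}
Truncating a ladder or lowering its thresholds gives a ladder. If $x$ is below two ladders, then it is below a ladder containing the goods of both. To see this, give each common good the smaller of its two thresholds, and append to the first ladder those entries of the second whose goods are new.

\begin{lemma}\label{l:ladder}
If $x\in Q$ and $i\in W(x)$, then $x$ is below a ladder whose last good is $i$.
\end{lemma}

\begin{proof}
Let $S$ be the set of goods that occur in ladders that $x$ is below. It suffices to prove $W(x)\subseteq S$. Fix $i\notin S$ and $t\ge x_i$ in $Q_i$, and put $z=(t,x_{-i})$. We show that $C(z)\le x$. As $t$ is arbitrary, this gives $r_i(x)\le x_i$.

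Fix $n$ and let $E_n=E\cap\{1,\dots,n\}$. For each $j\in E_n$ such that $x_j$ is not the largest element of $Q_j$, define $\bar a_j$ as follows. It is $x_j+1$ if $j$ is indivisible, and a rational in $Q_j\cap(x_j,x_j+1/n)$ if $j$ is divisible. Every element of $Q_j$ smaller than $\bar a_j$ is then at most $x_j+1/n$. Choose a ladder $w$ that $x$ is below and that contains each $j\in S\cap E_n$ with a threshold of at most $\bar a_j$.

For each $j\in E_n\setminus S$ there is a bundle $y^j$ below $w$ with $r_j(y^j)\le x_j+1/n$. If $x_j=\max Q_j$, take $y^j=x$. Otherwise such a bundle exists because appending $(j,\bar a_j)$ to $w$ does not give a ladder.

Let $y$ be the join of $z$ and these finitely many $y^j$. It is below $w$. Thus $y_j\le x_j+1/n$ for $j\in S\cap E_n$, and $r_j(y)\le x_j+1/n$ for $j\in E_n\setminus S$. Hence $C_j(y)\le x_j+1/n$ for all $j\in E_n$. The bundle $z^n=z\vee C(y)$ lies between $C(y)$ and $y$, so $C(z^n)=C(y)$. As $n\to\infty$ we have $z^n\to z$, and continuity gives $C(z)\le x$.
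\end{proof}

\medskip\noindent\textbf{Step 2: The loss attached to a ladder.}
Let $\varphi(t)=te^{-1/t}$ for $t>0$ and $\varphi(t)=0$ for $t\le0$. This function is $C^\infty$ and convex, and each of its derivatives of positive order is bounded. For $t>0$,
\begin{equation}\label{e:phi}
\begin{gathered}
\varphi'(t)=(1+1/t)e^{-1/t}\in(0,1),\qquad \varphi''(t)=t^{-3}e^{-1/t}>0,\\
\varphi'(t)^2=(1+t)^2\varphi(t)\varphi''(t).
\end{gathered}
\end{equation}
For a ladder $w$ of length $k\ge1$, put $B=1+\max_l a_l$ and choose $\eps=\eps_w>0$ with
\begin{equation}\label{e:eps}
8\eps B\le 2^{-j_l}\quad(l=1,\dots,k),\qquad 4kB^2\sqrt{\eps B}\le1.
\end{equation}
Define functions on $K$ by
\[
\pi_w(x)=\prod_{l=1}^k\varphi(a_l-x_{j_l}),\qquad H_w=\sum_{m=1}^k\eps^m\pi_{w|m}.
\]
For the empty ladder, $\pi_w=1$ and $H_w=0$. These functions are bounded, nonnegative, and nonincreasing. Their mixed second derivatives are nonnegative, so they are supermodular. Also, $\pi_w(x)>0$ exactly when $x$ is below $w$; at all other points, $\pi_w$ and all its derivatives vanish.

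When $w$ and $x\in K$ are fixed, we write
\[
t_l=a_l-x_{j_l},\qquad f_l=\varphi(t_l),\qquad q_l=\eps^lf_1\cdots f_l,\qquad q_0=1.
\]
Then $1+t_l\le B$, $f_l\le B$, and $q_{l+1}\le\eps Bq_l\le q_l/2$.

\medskip\noindent\textbf{Step 3: Detecting an excess.}

\begin{lemma}\label{l:sep}
Let $x\in Q$ and $r_i(x)<c<x_i$. There are $\delta>0$ and a finite set $\cL$ of ladders not containing $i$ such that
\[
N(y)=\sum_{w\in\cL}\bigl(\pi_w(y)-\pi_w(x)\bigr)^2
\]
is at least $\delta$ on $F=\{y\in Q:r_i(y)\ge c\}$. If every good has bounded demand, then we can also require $\pi_w(x)=0$ for all $w\in\cL$.
\end{lemma}

\begin{proof}
The set $F$ is closed, since it equals $\{y:C_i(x_i,y_{-i})\ge c\}$. Membership in $F$ is preserved by lowering coordinates and by changing coordinate $i$.

Suppose that the first statement fails. Since there are countably many ladders, there are $y^n\in F$ with $\pi_w(y^n)\to\pi_w(x)$ for every ladder $w$ not containing $i$. Take $j\ne i$ and $t\in Q_j$ with $t<C_j(x)$. Then $j\in W(t,x_{-j})$. By Lemma~\ref{l:ladder}, $(t,x_{-j})$ is below a ladder $w$ consisting of a ladder $v$ followed by an entry $(j,a)$. The bundle $x$ is below $v$. So $\pi_v(x)>0$, and by \eqref{e:below} neither $v$ nor $w$ contains $i$. Therefore
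\[
\varphi(a-y^n_j)=\frac{\pi_w(y^n)}{\pi_v(y^n)}\longrightarrow\varphi(a-x_j)<\varphi(a-t),
\]
and $y^n_j>t$ for large $n$. It follows that $y^n\wedge C(x)$ converges to $C(x)$ in every coordinate other than $i$. Hence $C(x)\in F$, which contradicts $r_i(C(x))=r_i(x)<c$.

Now suppose that all demands are bounded, so that $\beta=r(0)\in Q$. Given $y\in F$, put $y'=(\beta_i,y_{-i})$. Since $r_i(x)<r_i(y')$, Lemma~\ref{l:r}(d) gives $j\in W(y')$ with $x_j>y'_j$. Take a ladder $w$ ending in $j$ that $y'$ is below. Lower its last threshold, if necessary, to a value in $(y'_j,x_j]$. As $i\notin W(y')$, this ladder does not contain $i$, and $\pi_w(y)>0=\pi_w(x)$. By compactness, finitely many such ladders give a function $N$ that is at least some $\delta>0$ on $\{y\in F:y\le\beta\}$. Finally, \eqref{e:ladder} at the zero bundle shows that any threshold of a good $j$ is at most $\beta_j$. Thus $N(y)=N(y\wedge\beta)\ge\delta$ for all $y\in F$.
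\end{proof}

\medskip\noindent\textbf{Step 4: The utility function.}
For each pair $p=(x,i)$ with $x\in Q$ and $x_i>r_i(x)$, fix $c,\delta,\cL,N$ as in Lemma~\ref{l:sep}. Define a \emph{penalty for good $i$} by
\begin{equation}\label{e:penalty}
P_p(y)=\varphi'(y_i-c)\,\varphi'(\delta-N(y)),
\end{equation}
and put $V_p=L_p\sum_{w\in\cL}H_w$. For all sufficiently large constants $L_p$, the following hold.
\begin{enumerate}
\item[(P1)] $P_p\ge0$ and $P_p(x)>0$. Also, $P_p(y)=0$ for every $y\in Q$ with $y_i\le r_i(y)$.
\item[(P2)] If $t<y_i$, then $P_p(t,y_{-i})\le P_p(y)$, strictly if $P_p(y)>0$.
\item[(P3)] If $y\le y'$ and $y_i=y'_i$, then $|P_p(y)-P_p(y')|\le\frac12\bigl(V_p(y)-V_p(y')\bigr)$.
\end{enumerate}
For (P1), note that $N(x)=0$, and that $c<y_i\le r_i(y)$ implies $N(y)\ge\delta$. Property (P2) holds because $N$ does not depend on $y_i$. For (P3), the penalty is a Lipschitz function of the bounded variables $\pi_w(y)$, $w\in\cL$, uniformly in $y_i$. Moreover, for a ladder of length $k$ and $y\le y'$,
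\[
0\le\pi_w(y)-\pi_w(y')\le\eps_w^{-k}\bigl(H_w(y)-H_w(y')\bigr).
\]

The sets $\{y\in Q:P_p(y)>0\}$ are open and $Q$ is second countable. So we can keep a countable family $\mathcal P$ of pairs such that, whenever $y\in Q$ and $y_i>r_i(y)$, some penalty for good $i$ in the family is positive at $y$. Set
\begin{equation}\label{e:u}
V=\sum_w\gamma_wH_w+\sum_{p\in\mathcal P}\eta_pV_p,\qquad u=-V-\sum_{p\in\mathcal P}\eta_pP_p,
\end{equation}
where $w$ ranges over all ladders and all weights are positive. Each of $H_w$, $V_p$, and $P_p$ depends on finitely many coordinates. Each is bounded on $K$, as is each of its partial derivatives. Enumerate the indices $w$ and $p$. Choose the $n$th weight so that the corresponding terms, and their derivatives of order at most $n$, are bounded by $2^{-n}$. Then $u$ and $V$ are smooth, and the series can be differentiated term by term.

\medskip\noindent\textbf{Step 5: The utility function is adapted.}
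This step uses no property of the penalties other than (P1)--(P3) and the fact that a penalty for good $i$ depends on $y$ only through $y_i$ and the values $\pi_w(y)$.

Let $x,x'\in Q$ differ only in coordinate $i$, with $x_i<x'_i$. Suppose first that $x'_i\le r_i(x)$. The penalties for good $i$ vanish at both bundles, and (P3) applies to all the others. Hence
\begin{equation}\label{e:compare}
\tfrac12\bigl(V(x)-V(x')\bigr)\le u(x')-u(x)\le\tfrac32\bigl(V(x)-V(x')\bigr).
\end{equation}
By Lemma~\ref{l:ladder}, $V(x)>V(x')$. This proves (A1).

Suppose next that $r_i(x)\le x_i$. By \eqref{e:below}, neither bundle is below a ladder containing $i$, so $\pi_w(x)=\pi_w(x')$ for every ladder $w$. Only the penalties for good $i$ can change. By (P2), none is smaller at $x'$ and at least one is larger. This proves (A2).

For (A3), let $r_i(y)\le y_i<x_i\le r_i(x)$. If $i$ is indivisible, then $C_i$ is continuous and integer valued, so it is constant along any segment on which only divisible coordinates vary. In that case we replace the divisible coordinates of $y$ by those of $x$. This leaves $r_i(y)$ unchanged and can only shrink the set of goods $j$ with $y_j>x_j$. By Lemma~\ref{l:r}(d), the set
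\[
J=\{j\in W(x):y_j>x_j\}
\]
is nonempty. It contains only indivisible goods if $i$ is indivisible. For a smooth function $G$ and $j\in J$, define
\begin{align*}
\Delta^-G&=\begin{cases}G(x-e_i)-G(x)&\text{if $i$ is indivisible,}\\-\partial_iG(x)&\text{if $i$ is divisible,}\end{cases}\\
\Delta_j^+G&=\begin{cases}G(x)-G(x+e_j)&\text{if $j$ is indivisible,}\\-\partial_jG(x)&\text{if $j$ is divisible.}\end{cases}
\end{align*}
We claim that every ladder $w$ satisfies
\begin{equation}\label{e:linear}
\Delta^-H_w\le\sum_{j\in J}2^{-j-2}\Delta_j^+H_w.
\end{equation}

All terms are nonnegative, so assume that the left side is positive. Then $i=j_m$ for some $m$, the bundle $x$ is below $w|(m-1)$, and $x_i\le a_m$. As $r_i(y)<a_m$, \eqref{e:ladder} shows that $y$ is not below $w|(m-1)$. So some $l<m$ has $y_{j_l}\ge a_l>x_{j_l}$, and $j_l\in J$ by \eqref{e:below}.

Convexity of $\varphi$ gives $\varphi'(t)\ge\varphi(t)/t$ for $t>0$, and $\varphi(t)-\varphi(t-1)\ge\varphi(t)/t$ for $t\ge1$. The $l$th term of $H_w$ therefore yields $\Delta^+_{j_l}H_w\ge q_l/B$. On the other hand, $\varphi'\le1$ gives
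\[
\Delta^-H_w\le\eps q_{m-1}\bigl(1+\eps B+(\eps B)^2+\cdots\bigr)\le2\eps q_l.
\]
Thus $\Delta^-H_w\le2\eps B\,\Delta^+_{j_l}H_w$, and \eqref{e:linear} follows from \eqref{e:eps}.

Since $V$ is a nonnegative combination of the $H_w$, inequality \eqref{e:linear} holds for $V$ as well. Its coefficients sum to at most $1/4$, and $\Delta_j^+V>0$ for all $j\in J$ by Lemma~\ref{l:ladder}. Hence some $j\in J$ satisfies
\begin{equation}\label{e:rate}
\Delta_j^+V>3\Delta^-V.
\end{equation}
Let $x'=x-d_i(\alpha)$ and $x''=x'+d_j(\alpha)$. For small $\alpha$ we have $x''_j\le r_j(x)\le r_j(x')$. So \eqref{e:compare} applies both to the move from $x'$ to $x$ and to the move from $x'$ to $x''$. Supermodularity gives $V(x')-V(x'')\ge V(x)-V(x+d_j(\alpha))$. Therefore
\[
u(x'')-u(x)\ge\tfrac12\bigl(V(x)-V(x+d_j(\alpha))\bigr)-\tfrac32\bigl(V(x-d_i(\alpha))-V(x)\bigr).
\]
If both goods are indivisible, the right side is $\frac12(\Delta_j^+V-3\Delta^-V)$. If both are divisible, it is $\frac\alpha2(\Delta_j^+V-3\Delta^-V)+o(\alpha)$. If only $i$ is divisible, it tends to $\frac12\Delta_j^+V$ as $\alpha\to0$. The fourth case has been excluded. By \eqref{e:rate}, the right side is positive for all small $\alpha$. This proves (A3). \qed

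\subsection{Proof of Theorem~\ref{t:concave}}\label{a:concave}

We first prove necessity in (II). Let a continuous concave $u$ on $K$ rationalize $C$, and let $i$ have unbounded demand. Then $r_i(0)=\infty$, so $u(te_i)\ge u(0)$ for all $t$ in the unbounded set $Q_i$. For $z\in K$, $t\in Q_i$, and $0<s<t$, concavity gives
\[
u\bigl((1-s/t)z+se_i\bigr)\ge(1-s/t)u(z)+(s/t)u(0).
\]
Letting $t\to\infty$ yields $u(z+se_i)\ge u(z)$. Taking $z=C(x)$ shows that $C_i(x)<x_i$ is impossible. So $i$ is never rejected.

For the remaining statements we need bounds on Hessians. We write $\preceq$ for the positive semidefinite order.

\begin{lemma}\label{l:hessian}
Let $w$ be a ladder.
\begin{enumerate}
\item[(a)] $H_w$ is convex on $K$. At points below $w$, its Hessian is positive definite in the coordinates of $w$.
\item[(b)] For each $s\in\R$ there is $M\ge0$ with $\nabla^2\bigl[(\pi_w-s)^2\bigr]\preceq M\nabla^2H_w$ on $K$.
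\item[(c)] There is $M\ge0$ such that, on $K$, each mixed second derivative of $\pi_w^2$ is at most $M$ times the corresponding derivative of $H_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $w$ is nonempty. In this proof $\partial_l$ denotes differentiation in $x_{j_l}$. Suppose first that $x$ is below $w$. Put $g_l=\varphi''(t_l)/f_l$ and $D_l=q_lg_l>0$. By \eqref{e:phi}, $\varphi'(t_l)/f_l\le B\sqrt{g_l}$. We have
\[
\partial_l^2H_w=g_l\sum_{m\ge l}q_m\ge D_l,
\]
and, for $l<h$,
\[
0\le\partial_l\partial_hH_w\le B^2\sqrt{g_lg_h}\sum_{m\ge h}q_m\le2B^2\sqrt{q_h/q_l}\,\sqrt{D_lD_h}\le\frac{\sqrt{D_lD_h}}{2k}.
\]
The last step uses $q_h/q_l\le\eps B$ and \eqref{e:eps}. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{e:diag}
\tfrac12\operatorname{diag}(D_1,\dots,D_k)\preceq\nabla^2H_w.
\end{equation}
Since $\pi_w=\eps^{-k}q_k$ and $q_k\le q_l\le1$, we also have, for all $l$ and $h$,
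\[
|\partial_l\pi_w|\le B\eps^{-k}\sqrt{D_l},\qquad|\partial_l\partial_h\pi_w|\le B^2\eps^{-k}\sqrt{D_lD_h}.
\]
The Hessian of $(\pi_w-s)^2$ is $2\nabla\pi_w\nabla\pi_w^{\top}+2(\pi_w-s)\nabla^2\pi_w$. So its $(l,h)$ entry is at most a constant times $\sqrt{D_lD_h}$ in absolute value, with the constant independent of $x$. Together with \eqref{e:diag} and Cauchy--Schwarz, this proves the inequality in (b) at $x$. For (c), if $l\ne h$ then
\[
\partial_l\partial_h(\pi_w^2)=4\pi_w\,\partial_l\partial_h\pi_w\le4B^k\eps^{-k}\,\partial_l\partial_hH_w.
\]

If $x$ is not below $w$, let $m$ be the first index with $t_m\le0$. The terms of $H_w$ from the $m$th onward have zero Hessian at $x$. The estimate leading to \eqref{e:diag} applies to the first $m-1$ terms, so $\nabla^2H_w(x)$ is positive semidefinite. The Hessian of $(\pi_w-s)^2$ is zero at $x$, so (b) and (c) hold there too.
\end{proof}

Assume that each good has bounded demand or is never rejected. If $p=(x,i)$ is a pair with $x_i>r_i(x)$, then $i$ has bounded demand. Put $\mu=r_i(0)/\delta<\infty$ and replace \eqref{e:penalty} by
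\[
P_p=\varphi\circ\psi,\qquad\psi(y)=y_i-c-\mu N(y).
\]
If $y\in Q$ and $c<y_i\le r_i(y)$, then $\mu N(y)\ge r_i(0)\ge y_i$. So (P1) holds, and (P2) and (P3) hold as before.

All derivatives of $P_p$ of positive order are bounded. The function $P_p$ is itself bounded unless $Q_i$ is unbounded. In that case $E$ is finite, and we bound the value of the $n$th weighted penalty by $2^{-n}(1+|y|)$ in place of $2^{-n}$. Thus Steps 4 and 5 again give a smooth ordinally concave $u$ that rationalizes $C$, for any sufficiently large constants $L_p$.

\medskip\noindent\emph{Concavity.}
We have
\begin{equation}\label{e:hessP}
\nabla^2P_p=\varphi''(\psi)\nabla\psi\nabla\psi^{\top}-\mu\varphi'(\psi)\nabla^2N,
\end{equation}
with $0\le\varphi'\le1$. By Lemma~\ref{l:hessian}(a) and (b), we can take $L_p$ so large that
\begin{equation}\label{e:psd}
\varphi''(\psi)\nabla\psi\nabla\psi^{\top}\preceq\nabla^2(V_p+P_p).
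\end{equation}
Then $-u=\sum_w\gamma_wH_w+\sum_p\eta_p(V_p+P_p)$ is a sum of convex functions. This proves (II).

\medskip\noindent\emph{Submodularity.}
If all demands are bounded, use the second statement of Lemma~\ref{l:sep}. Then $N=\sum_{w\in\cL}\pi_w^2$ is nonincreasing, so $\nabla\psi\ge0$. By \eqref{e:hessP} and Lemma~\ref{l:hessian}(c), the mixed second derivatives of $V_p+P_p$ are nonnegative for large $L_p$. Every summand of $-u$ is then supermodular. This proves (I).

\medskip\noindent\emph{Strict concavity.}
Let all goods be divisible, so that $Q=K$. If $u$ is not strictly concave, then it is affine on a segment $[x,y]$ with $v=y-x\ne0$. Each convex summand of $-u$ is then affine on the segment. Its second derivative in direction $v$ therefore vanishes at $x$ and at $y$. By Lemmas~\ref{l:ladder} and~\ref{l:hessian}(a), $v$ is zero on $W(x)\cup W(y)$. Lemma~\ref{l:r}(b) gives $r(x)=r(x\vee y)=r(y)$.

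By symmetry, assume that $x_i>y_i$ for some $i$. As $i\notin W(y)$, we have $x_i>y_i\ge r_i(x)$. So some penalty $\varphi\circ\psi$ for good $i$ in $\mathcal P$ has $\psi(x)>0$. By \eqref{e:below}, every gradient $\nabla\pi_w(x)$ is supported on $W(x)$. Hence $\nabla\psi(x)\cdot v=v_i\ne0$. By \eqref{e:psd}, the corresponding summand has a positive second derivative in direction $v$ at $x$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{t:order}}\label{a:order}

Here $C$ is path independent and gapless, but need not be continuous. Well-order $E$. For $x\in Q$ and $S\subseteq E$, call a good $j\notin S$ \emph{forced} at $(x,S)$ if $x_j<r_j(y)$ for every $y\in Q$ that agrees with $x$ on $S$.

By transfinite recursion, let $j_\xi$ be the least good forced at $(x,S_\xi)$, where $S_\xi=\{j_\zeta:\zeta<\xi\}$. Stop when no good is forced, and let $S(x)$ be the final set. The \emph{code} $\kappa(x)$ is the sequence of pairs $(j_\xi,x_{j_\xi})$ followed by a terminal symbol $\top$.

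Order pairs lexicographically, place $\top$ above all pairs, and compare codes at the first position where they differ. For $x\neq y$, declare $x\succ y$ if $\kappa(x)>\kappa(y)$, or if $\kappa(x)=\kappa(y)$ and $x_j<y_j$ at the least good $j$ where the bundles differ. This is a linear order.

\medskip\noindent\textbf{Step 1: $S(x)=W(x)$.}
Taking $y=x$ in the definition of a forced good gives $S(x)\subseteq W(x)$. For the converse, write $S=S(x)$. For each $j\notin S$ there is $y^j\in Q$ with $y^j=x$ on $S$ and $r_j(y^j)\le x_j$.

Let $z^0$ be obtained from $x$ by raising coordinate $j$ to $\max Q_j$ for each $j\notin S$ with $Q_j$ bounded. List the other goods outside $S$ as a finite or infinite sequence $k_1,k_2,\dots$. Let $z^n$ equal $z^{n-1}$ on $k_1,\dots,k_{n-1}$ and $z^{n-1}\vee y^{k_n}$ elsewhere. We check by induction that $k_1,\dots,k_n\notin W(z^n)$. The first $n-1$ of these goods lie outside $W(z^n)$ because $z^n\ge z^{n-1}$. Lemma~\ref{l:r}(b) then gives
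\[
r_{k_n}(z^n)=r_{k_n}(z^{n-1}\vee y^{k_n})\le x_{k_n}\le z^n_{k_n}.
\]

Every coordinate of $z^n$ is eventually constant. The limit, or the last term, is a bundle $z\ge x$ with $z=x$ on $S$ and $W(z)\subseteq S$. For each $j\notin S$, Lemma~\ref{l:r}(b) gives $r_j(z)=r_j(z\vee y^j)\le x_j$. Hence $C(z)\le x\le z$, and $r(x)=r(z)$ by Lemma~\ref{l:r}(a) and (c). Therefore $W(x)\subseteq S$.

\medskip\noindent\textbf{Step 2: The order rationalizes $C$.}
Let $x\le y$, and suppose that their codes agree and have not ended before position $\xi$. Then $x=y$ on the common set $S_\xi$, and every good forced at $(y,S_\xi)$ is forced at $(x,S_\xi)$. So the entry of $\kappa(y)$ at $\xi$ is at least that of $\kappa(x)$. The entries are equal exactly when the latter is $\top$, or is a pair $(j,x_j)$ with $y_j=x_j$. By Step 1,
\begin{equation}\label{e:code}
x\le y\ \Longrightarrow\ \kappa(x)\le\kappa(y),\text{ with equality exactly when $y=x$ on $W(x)$.}
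\end{equation}
For $z\le x$, \eqref{e:code} and Lemma~\ref{l:r}(c) give $\kappa(z)\le\kappa(x)=\kappa(C(x))$. If equality holds, then $C(x)=C(z)\le z$ by Lemma~\ref{l:r}(b). In either case $C(x)\succ z$ unless $z=C(x)$.

\medskip\noindent\textbf{Step 3: The order is adapted.}
Properties (A1) and (A2) follow from \eqref{e:code} and the tie-breaking rule. Let $r_i(y)\le y_i<x_i\le r_i(x)$. By Lemma~\ref{l:r}(d) and Step 1, there is a first position $\xi$ in the code of $x$ whose good $j=j_\xi$ has $y_j>x_j$. The bundle $x\vee y$ agrees with $x$ on $S_\xi$, and $r_i(x\vee y)\le y_i$. So $i$ is not forced at $(x,S_\zeta)$ for any $\zeta\le\xi$. In particular $i\notin S_\xi$.

Obtain a bundle $x'$ from $x$ by lowering coordinate $i$ to any value at least $y_i$ and strictly raising coordinate $j$. Then $x'=x$ on $S_\xi$. For $\zeta\le\xi$, the bundle $x\vee y$ shows that $i$ is not forced at $(x',S_\zeta)$ either. Thus the goods forced at $(x',S_\zeta)$ are those forced at $(x,S_\zeta)$, possibly with $j$ removed. The two codes therefore agree before $\xi$, and the code of $x'$ is larger at $\xi$. This proves (A3), and Lemma~\ref{l:adapted} gives ordinal concavity. \qed

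\subsection{Proof of Theorem~\ref{t:lad}}\label{a:lad}

Let a size-restricted concave preference rationalize a rule $C$. Suppose that $y\le x$ and $|C(y)|>|C(x)|$, and apply the definition to $C(y)$ and $C(x)$. For small $\alpha$, the resulting $d\ne0$ satisfies $C(y)-d\le y$ and $C(x)+d\le x$. Both moves lead to strictly worse bundles, a contradiction.

Conversely, let $C$ be path independent and gapless and satisfy the law of aggregate demand. Every rationalization constructed above is adapted. Let $|x|>|y|$. By (A1) and (A2), it suffices to find $i$ with $x_i>y_i$ and with either $x_i>r_i(x)$ or $y_i<r_i(y)$. Suppose that there is none. Then
\[
C_k(x\vee y)\le C_k(x)+y_k-x_k\quad\text{for all }k.
\]
Indeed, if $x_k>y_k$, then $C_k(x)=x_k$ and $C_k(x\vee y)\le r_k(y)\le y_k$. If $x_k\le y_k$, the inequality follows from $C_k(x\vee y)\le\min\{y_k,r_k(x)\}$. Summing over $k$ gives $|C(x\vee y)|<|C(x)|$, a contradiction. \qed

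\section{Proofs of the claims}

Each of the three rules has the form $C(x)=x\wedge r(x)$, where $r_i:Q\to Q_i$ is nonincreasing and independent of $x_i$, and $r(C(x))=r(x)$. Such a rule is persistent. It is also consistent, because $C(x)\le y\le x$ forces $r(y)=r(x)$. By Proposition~\ref{p:basic}, it is path independent and gapless.

\subsection{Proof of Claim~\ref{c:countable}}\label{b:countable}

Let $A=\{1,2,\dots\}$ and $E=A\cup\{*\}$, and identify bundles with sets. Put $C(X)=X$ if $A\setminus X$ is infinite, and $C(X)=X\setminus\{*\}$ otherwise. For $Y\subseteq A$, let $\sigma(Y)=\sum_{a\in Y}2^{-a}$. Give $Y$ and $Y\cup\{*\}$ the values $\sigma(Y)$ and $\sigma(Y)+1$ if $A\setminus Y$ is infinite, and the values $\sigma(Y)+2$ and $\sigma(Y)+1$ otherwise. This function rationalizes $C$.

Now let $u$ be any utility function that rationalizes $C$. It is increasing on subsets of $A$. Start with $Y_0=F_0=\emptyset$. For $n\ge1$, let $\mathcal F_n$ be the family of sets $Y$ with $Y_{n-1}\subseteq Y\subseteq A\setminus F_{n-1}$ and $A\setminus Y$ infinite. This family contains $Y_{n-1}$, and $u\le u(A)$ on it. Choose $Y_n\in\mathcal F_n$ with $u(Y_n)>\sup_{\mathcal F_n}u-1/n$. Form $F_n$ by adding to $F_{n-1}$ one new element of $A\setminus Y_n$.

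The set $Y=\bigcup_nY_n$ misses the infinite set $\bigcup_nF_n$. Hence $X=Y\cup\{*\}$ satisfies $C(X)=X$, and we can choose $n$ with $u(X)>u(Y)+1/n$. Put $X'=A\setminus F_{n-1}$. For every $a\in X'$, the set $Y\cup\{a\}$ lies in $\mathcal F_n$, so
\[
u(Y\cup\{a\})<u(Y_n)+1/n\le u(Y)+1/n<u(X).
\]
Thus removing $*$ from $X$ strictly lowers utility, whether or not an element of $X'$ is added. Since $C(X'\cup\{*\})=X'$, adding $*$ to $X'$ strictly lowers utility, whether or not an element is removed. So $u$ is not ordinally concave. \qed

\subsection{Proof of Claim~\ref{c:three}}\label{b:three}

Let $r_1=1$. Let $r_2(x)=1$ if $x_1<1$, and $r_2(x)=0$ if $x_1=1$. Let $r_3(x)=1$ if $x_1+2x_2<1$, or if $x_1+2x_2=1$ and $x_1$ is irrational; let $r_3(x)=0$ otherwise. The rule $C(x)=x\wedge r(x)$ changes $(x_1,x_2)$ only when $x_1=1$, in which case $r=(1,0,0)$. So $r(C(x))=r(x)$.

Suppose that an ordinally concave $u$ rationalizes $C$. For $t\in(0,1)$, put $z_t=(t,(1-t)/2)$ and
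\[
h_s(t)=u\bigl(C(z_t,s)\bigr)\qquad(s=0,1).
\]
Then $h_1(t)=h_0(t)$ for rational $t$, and $h_1(t)>h_0(t)$ for irrational $t$.

The bundle $y=(1,0,0)=C(1,1,1)$ is the unique maximizer of $u$. Apply ordinal concavity to $x=C(z_t,s)$, $y$, and good $2$. Alternatives (ii) and (iii) are impossible. Since $C(x)=x$, so is (i) with $j=\emptyset$. Hence $u(x+\alpha e_1-\alpha e_2)>u(x)$ for all small $\alpha>0$. As $x+\alpha e_1-\alpha e_2\le(z_{t+\alpha},s)$, for each $s$ and $t$ we obtain
\begin{equation}\label{e:right}
h_s(t+\alpha)>h_s(t)\quad\text{for all small }\alpha>0.
\end{equation}

Assign to each irrational $t$ a rational $q$ and a positive integer $n$ such that $h_0(t)<q<h_1(t)$ and $h_1>q$ on $(t,t+1/n)\subseteq(0,1)$. By the Baire category theorem, the set $T$ of points assigned some one pair $(q,n)$ is dense in an open interval $I$. We may take $I$ to be shorter than $1/n$. Choose $t\in T\cap I$ and a rational $t'>t$ in $I$. Then $h_0(t')=h_1(t')>q$. By \eqref{e:right}, $h_0>q$ at all points slightly to the right of $t'$. Some of these points lie in $T$, where $h_0<q$. This is a contradiction. \qed

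\subsection{Proof of Claim~\ref{c:gs}}\label{b:gs}

The rule is continuous and has the form described above. The total $|C(x)|$ is nondecreasing in each coordinate, so the law of aggregate demand holds.

Suppose that a continuous $u$ rationalizes $C$ and that $\Pi$ is submodular on $\R^3_+$. Let $D(p)$ be the set of maximizers in the definition of $\Pi(p)$. The function $\Pi$ is convex, and by the envelope theorem its one-sided derivatives are
\[
\partial_k^+\Pi(p)=-\min_{x\in D(p)}x_k,\qquad\partial_k^-\Pi(p)=-\max_{x\in D(p)}x_k.
\]
Take $p=(p_1,p_2,0)$ with $p_1>0$ and $p_2\ge0$. Every $x\in D(p)$ equals $C(x_1,x_2,1)$, since otherwise that bundle would have higher utility and cost no more. Thus $x_3=(1-x_1)/2$ on $D(p)$, and
\[
2\,\partial_3^+\Pi(p)+\partial_1^-\Pi(p)=-1.
\]
By submodularity, both derivatives are nonincreasing in $p_2$. So both are constant in $p_2$. Integrating in $p_1$ shows that $\Pi(p_1,p_2,0)-\Pi(0,p_2,0)$ does not depend on $p_2$. Moreover, $\Pi(0,p_2,0)=u(1,0,0)$, because $(1,0,0)$ maximizes $u$. Hence $\partial_2^+\Pi(p_1,0,0)=0$, and some $x\in D(p_1,0,0)$ has $x_2=0$.

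At these prices $x=C(x_1,1,1)$, so $x=(1,0,0)$. Therefore $u(1,0,0)-p_1\ge u(0,0,0)$ for every $p_1>0$, which is impossible. \qed

\end{document}
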